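\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\im}{\mathrm{im}}

\title{Twisted Cohomology of Nilmanifolds via Cyclic Gradings}
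\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Kostant's theorem on the cohomology of nilradicals to cohomology twisted by a three-form. A finite order automorphism of a semisimple Lie algebra determines a nilpotent quadratic Lie algebra, and we calculate its Dirac cohomology for every such automorphism. This yields the twisted de Rham cohomology of a class of nilmanifolds which is closed under $T$-duality. The main example is the truncated current algebra $t\fs[t]/t^{k+1}$ of a semisimple Lie algebra $\fs$ of rank $r$ with $\nu$ positive roots. Its twisted cohomology has dimension $2^{kr}(2k+1)^{\nu}$. For simple $\fs$ we show that, with one exception, $T$-duality cannot remove the twist.
\end{abstract}

\tableofcontents

\section{Introduction}

The twisted cohomology $H^{*}(M,H)$ of a manifold $M$ with a closed three-form $H$ is the cohomology of the differential $d-H\wedge$ on complex-valued forms. We are concerned with the problem of calculating it when $M$ is a nilmanifold, that is, an iterated principal torus bundle.

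We solve this problem for all pairs $(M,H)$ which arise from a cyclic grading of a semisimple Lie algebra. The method is to split Kostant's cubic Dirac operator into two parts, according to whether or not a sum of degrees passes the order of the grading. One part is the twisted differential and the other is its adjoint.

\bigskip

We first recall what is known. Twisted cohomology goes back to Rohm and Witten \cite{RW}. It calculates twisted $K$-theory up to torsion \cite{AS}, and it is invariant under $T$-duality \cite{BEM}, \cite{CG}. For a nilmanifold with Lie algebra $\fn$, Nomizu's theorem \cite{Nom} reduces it to a finite-dimensional complex. That complex has dimension $2^{\dim\fn}$, and closed formulas for its cohomology are rare.

If $H=0$ and $\fn$ is the nilradical of a parabolic subalgebra, the answer is Kostant's theorem \cite{K61}. If $M$ is a torus, the groups in question are the cup homology groups of Mark \cite{Mark}. For the Cartan three-form on $\mathfrak{gl}_n$ they were calculated by Chen \cite{Chen}, in the language of a fermionic matrix model whose Hamiltonian is a Casimir operator. Tierz \cite{Tierz} studies the analogous forms of higher degree, for which this property is lost.

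Truncated current algebras provide nilmanifolds of every nilpotency step. The invariant part of their untwisted cohomology is the subject of Hanlon's strong Macdonald conjecture \cite{Han}, proved by Fishel, Grojnowski and Teleman \cite{FGT}. We know of no formula for the full untwisted cohomology. It turns out that the twisted cohomology has a simple description.

\bigskip

Let $\fs$ be a semisimple Lie algebra over $\Q$ with Killing form $\kappa$. Let $r$ be the rank, $\nu$ the number of positive roots, and $\rho_{\fs}$ the Weyl vector of $\fs_{\C}$. For $k\ge 1$ we consider the $k$-step nilpotent Lie algebra
$$\fn_k:=t\fs[t]/t^{k+1}\fs[t]$$
with the three-form
\begin{equation}\label{flux}
H_k(xt^{a},yt^{b},zt^{c}):=\left\{\begin{array}{cl}\kappa([x,y],z)&\mbox{if } a+b+c=2k+1,\\ 0&\mbox{otherwise,}\end{array}\right.
\end{equation}
where $1\le a,b,c\le k$. Let $M_k$ be a compact nilmanifold with rational Lie algebra $\fn_k$.

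\begin{theorem}\label{intro}
The form $H_k$ is closed, and
$$H^{*}(M_k,H_k)\cong E_{2k\rho_{\fs}}\otimes\Lambda^{*}\C^{kr}\ ,$$
where $E_{\mu}$ denotes the irreducible $\fs_{\C}$-module of highest weight $\mu$. In particular
$$\dim H^{*}(M_k,H_k)=2^{kr}(2k+1)^{\nu}\ .$$
\end{theorem}

For $k=1$ this is the case of a torus with the Cartan form. As far as we know, the formula is new for $k\ge 2$. It is an instance of Theorem \ref{main}, which applies to every finite order automorphism of a semisimple Lie algebra, allows coefficients, and contains Kostant's theorem. We do not obtain a formula for arbitrary pairs $(M,H)$, and we say nothing about torsion in twisted $K$-theory.

\bigskip

The main input is Kostant's formula for the square of the cubic Dirac operator \cite{K99}, \cite{K03}; see also \cite{AM}. For a Levi subalgebra it is known that this operator is the sum of a Lie algebra differential and its adjoint \cite{HPR}. Our contribution is that a splitting of this kind exists for the fixed algebra of any finite order automorphism, provided one admits a twist. The kernel of the Dirac operator was determined in \cite{GKRS}, \cite{K99} for subalgebras of equal rank, and by Mehdi and Zierau \cite{MZ} in general. The case we need is reproved in Section \ref{tech}.

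\bigskip

In Section \ref{pol} we relate twisted cohomology and $T$-duality to quadratic Lie algebras. In Section \ref{cyc} we associate a nilpotent quadratic Lie algebra to a cyclic grading, and in Section \ref{split} we calculate its Dirac cohomology. Theorem \ref{intro} is deduced in Section \ref{cur}.

Twisted cohomology can sometimes be found by passing to a $T$-dual pair without twist. In Section \ref{rigid} we show that for simple $\fs_{\C}$ this is impossible for $(M_k,H_k)$, unless $M_k$ is the three-torus.

\section{Quadratic Lie algebras and twisted cohomology}\label{pol}

A quadratic Lie algebra is a finite-dimensional complex Lie algebra $\fq$ with a non-degenerate invariant symmetric bilinear form $B$. Its Clifford algebra $\Cl(\fq)$ is defined by $xy+yx=B(x,y)$. Let $S$ be an irreducible $\Cl(\fq)$-module, and let $(e_a)$ and $(e^{a})$ be dual bases of $\fq$. For a representation $\pi$ of $\fq$ on $V$, the cubic Dirac operator on $V\otimes S$ is
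\begin{equation}\label{dirac}
D:=\sum_a\pi(e_a)\otimes e^{a}-\frac16\sum_{a,b,c}B([e_a,e_b],e_c)\ 1\otimes e^{a}e^{b}e^{c}\ .
\end{equation}
It does not depend on the basis.

\begin{ddd}
If $D^{2}=0$, then the Dirac cohomology is
$$H_D(\fq;V):=\ker(D)/\im(D)\ .$$
For the trivial representation we write $H_D(\fq)$.
\end{ddd}

From now on in this section $\fq$ is nilpotent. The following dictionary is essentially known; compare \cite{Bor}, \cite{CG}, \cite{dBGS}.

\begin{ddd}
A polarization of $\fq$ is a decomposition $\fq=\fn\oplus\fl$ into isotropic subspaces such that $\fl$ is an ideal. We give $\fn$ the Lie algebra structure of $\fq/\fl$. The twist of the polarization is the three-form
$$H(x,y,z):=B([x,y]_{\fq},z)\ ,\quad x,y,z\in\fn\ .$$
\end{ddd}

The ideal $\fl$ is abelian, since $B([\fl,\fl],\fq)=B(\fl,[\fl,\fq])=0$. We identify $\fl$ with $\fn^{*}$ by means of $B$. Then we can take $S=\Lambda^{*}\fn^{*}$, on which $\fl$ acts by multiplication and $\fn$ by contraction.

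\begin{lem}\label{dH}
For the trivial representation we have $D=d-H\wedge$, where $d$ is the Chevalley--Eilenberg differential of $\fn$. In particular, $D^{2}=0$ implies $dH=0$.
\end{lem}
\begin{proof}
In \eqref{dirac} we use a basis $(x_a)$ of $\fn$ together with the dual basis $(\xi^{a})$ of $\fl$. The terms in which all three arguments of $B([\cdot,\cdot],\cdot)$ belong to $\fn$ give $-H\wedge$. The terms with two or three arguments in $\fl$ vanish because $\fl$ is abelian. The remaining terms give the antisymmetrization of
$$-\frac12\sum_{a,b,c}\xi^{c}([x_a,x_b])\,\xi^{a}\xi^{b}\iota_{x_c}=d\ .$$
Reordering the factors changes this expression by a multiple of $\sum_a\mathrm{tr}(\ad\,x_a)\xi^{a}$, which is zero since $\fn$ is nilpotent.
\end{proof}

Suppose that $(\fn,H)$ is defined over $\Q$. Then there is a compact nilmanifold $M$ with this rational Lie algebra, and $H$ defines a three-form on $M$.

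\begin{prop}\label{nomizu}
If $D^{2}=0$, then $H^{*}(M,H)\cong H_D(\fq)$.
\end{prop}
\begin{proof}
We filter the twisted complexes $\Lambda^{*}\fn^{*}\subseteq\Omega^{*}(M;\C)$ by the forms of degree $\ge p$. These filtrations are finite, and the associated graded differential is $d$. By \cite{Nom} the inclusion induces an isomorphism in $d$-cohomology. Hence it induces an isomorphism in twisted cohomology. Now apply Lemma \ref{dH}.
\end{proof}

Replacing $H$ by $c^{2}H$ with $c\in\C^{\times}$ does not change the twisted cohomology, as one sees by multiplying $p$-forms by $c^{p}$.

\bigskip

There are two basic ways to change a polarization. First, a two-form $\beta$ on $\fn$ defines a map $b:\fn\to\fl$ by $B(bx,y)=\beta(x,y)$, and we can replace $\fn$ by the graph of $b$. Since $\fl$ is an abelian ideal, the new twist is
\begin{equation}\label{bfield}
H(x,y,z)+\sum_{cyclic}B([x,y],bz)=(H+d\beta)(x,y,z)\ .
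\end{equation}
Second, we can change the ideal.

\begin{lem}\label{tdual}
Let $\fz$ be a subspace of the centre of $\fn$ with $H(\fz,\fz,\fn)=0$. Then
$$\hat\fl:=\fz\oplus(\fl\cap\fz^{\perp})$$
is the ideal of a polarization of $\fq$.
\end{lem}
\begin{proof}
The subspace $\hat\fl$ is isotropic and has the same dimension as $\fl$, so it has an isotropic complement. By centrality we have $[\fq,\fz]\subseteq\fl$. This implies $B([\fq,\fl],\fz)=0$. Together with the assumption on $H$ we also get $B([\fq,\fz],\fz)=0$. Hence $[\fq,\fz\oplus\fl]\subseteq\fl\cap\fz^{\perp}$.
\end{proof}

For rational $\fz$ the manifold $M$ is a principal bundle for the torus with Lie algebra $\fz$, and the passage from $\fl$ to $\hat\fl$ is $T$-duality along this torus \cite{CG}, \cite{dBGS}. By a chain of $T$-dualities we mean a sequence of changes of these two kinds. Such a chain alters $(\fn,H)$ but not $\fq$.

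\section{The nilpotent Lie algebra of a cyclic grading}\label{cyc}

Let $\fu$ be a compact semisimple Lie algebra with an automorphism $\sigma$ such that $\sigma^{m}=1$. We set $\fg:=\fu\otimes\C$ and let $B$ be its Killing form. Every finite order automorphism of a complex semisimple Lie algebra arises in this way. With $\zeta:=e^{2\pi i/m}$ we decompose
$$\fg=\bigoplus_{j=0}^{m-1}\fg_j\ ,\quad \fg_j:=\ker(\sigma-\zeta^{j})\ ,\qquad \fp:=\bigoplus_{j=1}^{m-1}\fg_j\ .$$
The form $B$ is non-degenerate on $\fg_0$, and it pairs $\fg_j$ with $\fg_{m-j}$ for $0<j<m$.

\begin{ddd}\label{trunc}
The Lie algebra $\fq(\sigma)$ is the vector space $\fp$ with the bracket
$$[x,y]_{\fq}:=\left\{\begin{array}{cl}[x,y]&\mbox{if } j+j'<m,\\ 0&\mbox{if } j+j'\ge m,\end{array}\right.\qquad x\in\fg_j\ ,\ y\in\fg_{j'}\ .$$
\end{ddd}

This is the quotient of the Lie algebra $\bigoplus_{j>0}\fg_{j\bmod m}\,t^{j}$ by its part of degree $\ge m$, so it is a nilpotent Lie algebra. For homogeneous elements, $B([x,y]_{\fq},z)$ equals $B([x,y],z)$ if the three degrees add up to $m$, and vanishes otherwise. This expression is alternating, so $\fq(\sigma)$ is quadratic.

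\bigskip

Representations can be truncated in the same way. Let $(V,\pi)$ be a finite-dimensional irreducible representation of $\fg$ with $\pi\circ\sigma\cong\pi$. By Schur's lemma we can choose an operator $T$ with
$$T\pi(x)T^{-1}=\pi(\sigma x)\ ,\quad T^{m}=1\ .$$
We put $V_l:=\ker(T-\zeta^{l})$ for $0\le l<m$.

\begin{ddd}
The $\fq(\sigma)$-module $\bar V$ is the vector space $V$ with the action
$$\bar\pi(x)v:=\left\{\begin{array}{cl}\pi(x)v&\mbox{if } j+l<m,\\ 0&\mbox{if } j+l\ge m,\end{array}\right.\qquad x\in\fg_j\ ,\ v\in V_l\ .$$
\end{ddd}

To see that this is a representation, apply $[\bar\pi(x),\bar\pi(y)]$ and $\bar\pi([x,y]_{\fq})$ to $v$. If the degrees of $x,y,v$ add up to less than $m$, no truncation occurs. Otherwise both results vanish.

\bigskip

In order to state the result we need some root data. Let $\fh_0$ be the complexification of a maximal abelian subalgebra of $\fu^{\sigma}$. Its centralizer $\fh$ in $\fg$ is a Cartan subalgebra \cite[Ch.~X, Lemma 5.3]{Hel}. We have an orthogonal decomposition
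$$\fh=\fh_0\oplus\fa\ ,\quad \fa:=\fh\cap\fp\ .$$
We identify $\fh_0^{*}$ with the functionals on $\fh$ which vanish on $\fa$. These are exactly the $\sigma$-invariant ones.

A generic real element of $\fh_0$ determines positive roots $\Delta^{+}$ for $\fg$ and $\Delta_0^{+}$ for $\fg_0$. Let $\rho$ and $\rho_0$ be the Weyl vectors. Since $\sigma$ preserves $\Delta^{+}$, it fixes $\rho$ and the highest weight $\lambda$ of $V$. Let $W$ be the Weyl group of $\fg$ and set
$$W^{1}:=\{w\in W\:|\: w\sigma=\sigma w\ \mbox{ and }\ \langle w\rho,\alpha\rangle>0\ \mbox{ for all }\alpha\in\Delta_0^{+}\}\ .$$
We write $E_{\mu}$ for the irreducible $\fg_0$-module of highest weight $\mu$.

\section{Splitting of the cubic Dirac operator}\label{split}

Let $S$ be an irreducible $\Cl(\fp)$-module, and let $(e_a)$, $(e^{a})$ be dual bases of $\fp$. The Lie algebra $\fg_0$ acts on $S$ through
$$\gamma(x):=-\frac12\sum_{a,b}B(x,[e_a,e_b])\,e^{a}e^{b}\ ,$$
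and diagonally on $V\otimes S$. This action commutes with the Dirac operator $D$ of $(\fq(\sigma),\bar V)$, because $\fg_0$ preserves all the gradings.

\begin{theorem}\label{main}
We have $D^{2}=0$, and there is an isomorphism of $\fg_0$-modules
$$H_D(\fq(\sigma);\bar V)\cong\bigoplus_{w\in W^{1}}E_{w(\lambda+\rho)-\rho_0}\otimes\C^{s}\ ,\qquad s:=2^{\lfloor\dim\fa/2\rfloor}\ .$$
\end{theorem}

We will compare $D$ with Kostant's operator for the pair $(\fg,\fg_0)$. This is
\begin{equation}\label{kostant}
K:=\sum_a\pi(e_a)\otimes e^{a}-\frac16\sum_{a,b,c}B([e_a,e_b],e_c)\ 1\otimes e^{a}e^{b}e^{c}\ ,
\end{equation}
formed with the untruncated action and bracket.

\begin{fact}[Kostant \cite{K99}, \cite{K03}]\label{square}
In $\End(V)\otimes\Cl(\fp)$ we have
$$2K^{2}=|\lambda+\rho|^{2}-|\rho_0|^{2}-\Omega_0\ ,$$
where $\Omega_0$ is the image of the Casimir element of $(\fg_0,B)$ under $\pi\otimes1+1\otimes\gamma$. Thus $2K^{2}$ acts on a submodule $E_{\mu}\subseteq V\otimes S$ by $|\lambda+\rho|^{2}-|\mu+\rho_0|^{2}$.
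\end{fact}

\begin{proof}[Proof of Theorem \ref{main}]
The proof has three steps.

\bigskip
\centerline{1.}
\bigskip

We introduce a grading by $\frac12\Z$ on the algebra $A:=\End(V)\otimes\Cl(\fp)$. A linear map $V_l\to V_{l'}$ gets degree $l'-l$. A Clifford generator in $\fg_j$ gets degree $j-\frac m2$. The Clifford relations are homogeneous, since $B$ pairs $\fg_j$ with $\fg_{m-j}$. If $e_a\in\fg_j$, then $e^{a}\in\fg_{m-j}$ has degree $\frac m2-j$.

We decompose \eqref{kostant} using a homogeneous basis. For $e_a\in\fg_j$ the operator $\bar\pi(e_a)$ has degree $j$, and $\pi(e_a)-\bar\pi(e_a)$ has degree $j-m$. So the first sum has components of degrees $\frac m2$ and $-\frac m2$ only, and the former is $\sum_a\bar\pi(e_a)\otimes e^{a}$.

A term of the second sum with $e_a\in\fg_j$, $e_b\in\fg_{j'}$, $e_c\in\fg_{j''}$ vanishes unless $j+j'+j''\in\{m,2m\}$. Its degree is $\frac{3m}2-(j+j'+j'')$. This is $\frac m2$ in the first case and $-\frac m2$ in the second. The terms with $j+j'+j''=m$ form the cubic term of $\fq(\sigma)$. Therefore
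\begin{equation}\label{decomp}
K=D+D'\ ,\quad \deg D=\frac m2\ ,\quad \deg D'=-\frac m2\ .
\end{equation}

For $x\in\fg_0$ both $\pi(x)$ and $\gamma(x)$ have degree zero. By Fact \ref{square}, so does $K^{2}$. The components of degree $\pm m$ of the square of \eqref{decomp} now give $D^{2}=0$ and $D'^{2}=0$.

\bigskip
\centerline{2.}
\bigskip

We show that $D'$ is the adjoint of $D$. Let $x\mapsto x^{*}$ be the antilinear involution of $\fg$ which fixes $i\fu$. It maps $\fg_j$ to $\fg_{m-j}$. We choose a $\fu$-invariant inner product on $V$, so that $\pi(x)^{*}=\pi(x^{*})$. The operator $T^{*}T$ commutes with $\pi(\fg)$ and is therefore a positive scalar. As $T^{m}=1$, it follows that $T$ is unitary. Hence the spaces $V_l$ are mutually orthogonal.

The form $B$ is positive definite on the real form $\fp\cap i\fu$ of $\fp$. Hence $S$ has an inner product for which the elements of $\fp\cap i\fu$ are self-adjoint. The resulting anti-involution of $A$ reverses degrees.

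Now evaluate \eqref{kostant} in an orthonormal basis $e_a=e^{a}$ of $\fp\cap i\fu$. The first sum is self-adjoint. In the second sum the coefficients are purely imaginary, and $(e_ae_be_c)^{*}=-e_ae_be_c$ for distinct indices. Thus $K^{*}=K$. Comparing degrees in \eqref{decomp} we get $D'=D^{*}$.

\bigskip
\centerline{3.}
\bigskip

We now have $K^{2}=DD^{*}+D^{*}D$. By finite-dimensional Hodge theory, $\ker(K^{2})$ is contained in $\ker(D)$ and maps isomorphically onto $H_D(\fq(\sigma);\bar V)$. By Fact \ref{square}, this kernel is the sum of the isotypic components of type $E_{\mu}$ with $|\mu+\rho_0|=|\lambda+\rho|$. These components are determined in Lemma \ref{kernel}.
\end{proof}

\begin{kor}\label{geo}
If the pair $(M,H)$ is obtained from any polarization of $\fq(\sigma)$ with $(\fn,H)$ defined over $\Q$, then
$$\dim H^{*}(M,H)=2^{\dim\fa/2}\sum_{w\in W^{1}}\ \prod_{\alpha\in\Delta_0^{+}}\frac{\langle w\rho,\alpha\rangle}{\langle\rho_0,\alpha\rangle}\ .$$
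\end{kor}
\begin{proof}
The existence of a polarization implies that $\dim\fp$, and hence $\dim\fa$, is even. Combine Proposition \ref{nomizu}, Theorem \ref{main} and the Weyl dimension formula.
\end{proof}

For odd $m$ there is a canonical polarization
\begin{equation}\label{canon}
\fn=\bigoplus_{0<j<m/2}\fg_j\ ,\quad \fl=\bigoplus_{m/2<j<m}\fg_j\ .
\end{equation}

\begin{rem}
Let $\fg$ have a $\Z$-grading with positive part $\fn$, and reduce the degrees modulo a large odd number $m$. Then $\fg_0$ is a Levi subalgebra, $\fq(\sigma)=\fn\ltimes\fn^{*}$, and $H=0$. If the lowest graded piece of $V$ is placed in degree zero, then $\fn$ acts on $\bar V$ as it does on $V$, and $\fn^{*}$ acts by zero. So $D$ is the Chevalley--Eilenberg differential with coefficients in $V$. In this case Theorem \ref{main} is Kostant's description of $H^{*}(\fn;V)$.
\end{rem}

\begin{rem}
For $m=3$ the polarization \eqref{canon} gives a torus with a constant three-form. Triality on $\mathfrak{so}_8$ gives the seven-torus with the $G_2$-form. Its twisted cohomology consists of two copies of the $27$-dimensional representation of $G_2$. The grading of $E_8$ with $\fg_0=\mathfrak{sl}_9$ gives a torus of dimension $84$. Its twisted cohomology is a sum of $|W(E_8)|/9!=1920$ irreducible representations of $\mathfrak{sl}_9$.
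\end{rem}

\section{Truncated current algebras}\label{cur}

In this section and the next we write $\fs$ for the complexification of the Lie algebra of the introduction, and we fix a Cartan subalgebra $\ft\subset\fs$. For $m\ge2$ we consider
$$\fq_m:=t\fs[t]/t^{m}\fs[t]\ ,\qquad B(xt^{a},yt^{b}):=m\,\kappa(x,y)\,\delta_{a+b,m}\ .$$

\begin{theorem}\label{current}
There is an isomorphism of $\fs$-modules
$$H_D(\fq_m)\cong E_{(m-1)\rho_{\fs}}\otimes\C^{s}\ ,\quad s=2^{\lfloor(m-1)r/2\rfloor}\ .$$
\end{theorem}
\begin{proof}
Let $\fg:=\fs\otimes\C[t]/(t^{m}-1)$, and let $\sigma$ be given by $t\mapsto\zeta t$. Evaluation at the roots of unity identifies $\fg$ with $\fs^{\oplus m}$ and $\sigma$ with a cyclic permutation of the summands. In particular $\sigma$ preserves a compact form. We have $\fg_j=\fs t^{j}$ and $\fq(\sigma)=\fq_m$.

The subalgebra $\fg_0$ is the diagonal copy of $\fs$, and $\fh=\ft^{\oplus m}$. Hence $\dim\fa=(m-1)r$. An element of $W=W(\fs)^{m}$ commutes with $\sigma$ if and only if it has the form $(w,\dots,w)$. Its value on $\rho$ restricts to $m\,w\rho_{\fs}$ on the diagonal, and this is dominant only for $w=1$. Thus $W^{1}=\{1\}$ and $\rho-\rho_0=(m-1)\rho_{\fs}$. Now apply Theorem \ref{main} with $\lambda=0$.
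\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
Take $m=2k+1$. The polarization \eqref{canon} of $\fq_m$ has the Lie algebra $\fn_k$ and the twist $mH_k$. The form $H_k$ is closed by Lemma \ref{dH}, and the factor $m$ does not affect the twisted cohomology. The isomorphism follows from Proposition \ref{nomizu} and Theorem \ref{current}. Finally, the Weyl dimension formula gives $\dim E_{2k\rho_{\fs}}=(2k+1)^{\nu}$.
\end{proof}

The classes can be written down explicitly. Choose a basis of $\fn_k^{*}$ consisting of $\ft$-weight vectors. Let $\omega$ be the product of the $k\nu$ basis vectors of positive weight, and let $Z\subset\fn_k^{*}$ be the $kr$-dimensional subspace of weight zero.

\begin{kor}
The $\fs$-module generated by $\omega\wedge\Lambda^{*}Z$ consists of forms $\alpha$ with $d\alpha=0$ and $H_k\wedge\alpha=0$. It maps isomorphically onto $H^{*}(M_k,H_k)$. Its Poincar\'e polynomial is
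$$(2k+1)^{\nu}\,u^{k\nu}(1+u)^{kr}\ .$$
\end{kor}
\begin{proof}
The action $\gamma$ on $S=\Lambda^{*}\fn_k^{*}$ differs from the natural action by a character. Since $\fs$ is semisimple, the two agree. The space $\omega\wedge\Lambda^{*}Z$ is the weight space of the maximal weight $2k\rho_{\fs}$. It therefore generates the isotypic component of type $E_{2k\rho_{\fs}}$, which is $\ker(K^{2})$. This component is graded by the degree of forms. A homogeneous form which is annihilated by $d-mH_k\wedge$ is annihilated by both summands.
\end{proof}

\begin{rem}
Let $\fs=\mathfrak{sl}_2$. For $k=1$ we get the three-torus with its volume form, whose twisted cohomology has dimension $6$. For $k=2$ the algebra $\fn_2$ is free two-step nilpotent on three generators, with Betti numbers $1,3,8,12,8,3,1$. The twist leaves $5,10,5$ classes in the degrees $2,3,4$.
\end{rem}

\section{Essential twists and $T$-duality}\label{rigid}

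The three-torus with its volume form is $T$-dual to a Heisenberg manifold without twist. We now show that for simple $\fs$ this is the only such case.

\begin{theorem}
Let $\fs$ be simple, $m\ge3$, and $(\fs,m)\not=(\mathfrak{sl}_2,3)$. Then the twist of every polarization of $\fq_m$ has a non-zero cohomology class. In particular, if $(\fs,k)\not=(\mathfrak{sl}_2,1)$, then no chain of $T$-dualities leads from $(M_k,H_k)$ to a pair with exact twist.
\end{theorem}
\begin{proof}
Suppose that $\fq_m=\fn\oplus\fl$ is a polarization with exact twist. By \eqref{bfield} we can assume that $H=0$, which means that $\fn$ is a subalgebra. The projection $\delta$ onto $\fl$ is then a derivation with eigenvalues $0$ and $1$, and
\begin{equation}\label{conf}
B(\delta x,y)+B(x,\delta y)=B(x,y)\ .
\end{equation}

Consider the algebraic group of automorphisms of $\fq_m$ which preserve $B$ up to a scalar. The derivation $\delta$ generates a torus in this group. Another torus is generated by $\ad(\ft)$ and the rescalings of $t$. Since maximal tori are conjugate, we can assume that $\delta$ commutes with the second torus. Then $\delta$ preserves each space $\ft\, t^{j}$, and it acts on each line $\fs_{\alpha}t^{j}$ by a number $\epsilon(\alpha,j)\in\{0,1\}$.

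Let $y\in\ft$ satisfy $\delta(yt)=\epsilon\,yt$, and let $\alpha(y)\not=0$. The derivation property gives
\begin{equation}\label{step}
\epsilon(\alpha,j+1)=\epsilon(\alpha,j)+\epsilon\ ,\quad 1\le j\le m-2\ .
\end{equation}
As $m\ge3$, every root must therefore vanish on one of the two eigenspaces of $\delta$ in $\ft\, t$. So the roots lie in the union of two complementary subspaces of $\ft^{*}$. If $\alpha$ and $\beta$ lie in different ones, then $\alpha\pm\beta$ are not roots, and hence $\alpha\perp\beta$. Since the root system is irreducible, $\delta$ acts on $\ft\, t$ by a single number $\epsilon$. Thus \eqref{step} holds for all roots.

Assume that $\epsilon=1$. Then \eqref{step} forces $m=3$, $\epsilon(\alpha,1)=0$ and $\epsilon(\alpha,2)=1$. By our hypothesis the rank is at least two, so there are roots $\alpha,\beta$ whose sum is a root. The bracket of $\fs_{\alpha}t$ and $\fs_{\beta}t$ gives $\epsilon(\alpha+\beta,2)=0$, a contradiction.

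Assume that $\epsilon=0$. Then $\epsilon(\alpha,j)=:\epsilon(\alpha)$ is independent of $j$, and \eqref{conf} gives
\begin{equation}\label{opp}
\epsilon(\alpha)+\epsilon(-\alpha)=1\ .
\end{equation}
For $j\ge2$ the space $\ft\, t^{j}$ is spanned by the brackets $[\fs_{\alpha}t,\fs_{-\alpha}t^{j-1}]$, so $\delta$ acts on it by $1$. If $m\ge4$, this contradicts \eqref{conf} for the pairing of $\ft\, t^{2}$ with $\ft\, t^{m-2}$. If $m=3$, we again choose roots $\alpha,\beta$ whose sum is a root. We have
$$\epsilon(\alpha)+\epsilon(\beta)=\epsilon(\alpha+\beta)\ ,\quad \epsilon(-\alpha)+\epsilon(-\beta)=\epsilon(-\alpha-\beta)\ .$$
Adding these equations and using \eqref{opp} we get $2=1$, a contradiction.
\end{proof}

\section{A technical result}\label{tech}

We return to the notation of Sections \ref{cyc} and \ref{split}. The following lemma is a special case of the results of \cite{K99} and \cite{MZ}.

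\begin{lem}\label{kernel}
The constituents $E_{\mu}$ of $V\otimes S$ with $|\mu+\rho_0|=|\lambda+\rho|$ are exactly those with $\mu=w(\lambda+\rho)-\rho_0$ for some $w\in W^{1}$. Each of them has multiplicity $s=2^{\lfloor\dim\fa/2\rfloor}$.
\end{lem}
\begin{proof}
Let $P$ be the multiset of positive $\fh_0$-weights of $\fp$. The multiset of restrictions to $\fh_0$ of the roots in $\Delta^{+}$ is the disjoint union of $\Delta_0^{+}$ and $P$. The weights of $S$ are the sums $\frac12\sum_{\beta\in P}\pm\beta$, and every choice of signs contributes the multiplicity $s$. Consequently every weight $\mu$ of $V\otimes S$ satisfies
$$\mu+\rho_0=\tau_{|\fh_0}\ ,\qquad \tau=\theta+\rho-\sum_{\alpha\in I}\alpha\ ,$$
for some $\fh$-weight $\theta$ of $V$ and some subset $I\subseteq\Delta^{+}$.

The element $\rho-\sum_{\alpha\in I}\alpha$ is a weight of the irreducible $\fg$-module of highest weight $\rho$. So $\tau$ is a weight of the tensor product of this module with $V$. If $\tau'$ is the dominant element of the orbit $W\tau$, then $\lambda+\rho-\tau'$ is a sum of positive roots, and
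$$|\lambda+\rho|^{2}-|\tau|^{2}=\langle\lambda+\rho-\tau',\lambda+\rho+\tau'\rangle\ge0\ .$$
Equality holds only if $\tau'=\lambda+\rho$, since $\lambda+\rho+\tau'$ is strictly dominant. Restriction to $\fh_0$ is an orthogonal projection. Hence $|\mu+\rho_0|=|\lambda+\rho|$ implies that $\tau=w(\lambda+\rho)$ for some $w\in W$, and that $\tau$ is $\sigma$-invariant. As $\lambda+\rho$ is regular and $\sigma$-invariant, $w$ commutes with $\sigma$. If $\mu$ is a highest weight, then $\mu+\rho_0$ is strictly dominant for $\Delta_0^{+}$. Since $w\rho$ and $w(\lambda+\rho)$ lie in the same open chamber, we get $w\in W^{1}$.

\bigskip

Conversely, let $w\in W^{1}$ and $\eta:=w(\lambda+\rho)\in\fh_0^{*}$. We maximize the function $\langle\eta,\cdot\rangle$ on the weights of $V\otimes S$. Since $\eta$ is regular, the maximum on $V$ is attained only on the line of weight $w\lambda$. On $S$ it is attained only for the choice of signs with $\langle\eta,\pm\beta\rangle>0$ for all $\beta\in P$.

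The half sum of the roots of $\fg$ which pair positively with $\eta$ is $w\rho$. The corresponding half sum for $\fg_0$ is $\rho_0$. So this choice of signs gives the weight $w\rho-\rho_0$. It follows that $\mu=\eta-\rho_0$ is the unique weight of $V\otimes S$ at which the maximum is attained, and that its multiplicity is $s$.

For $\alpha\in\Delta_0^{+}$ we have $\langle\eta,\alpha\rangle>0$, so $\mu+\alpha$ is not a weight. Hence the whole weight space of $\mu$ consists of highest weight vectors.
\end{proof}

\section{Conventions}

\begin{enumerate}
\item The Clifford relation is $xy+yx=B(x,y)$, as in \cite{AM}. Kostant uses $xy+yx=2B(x,y)$, and his operator corresponds to $\sqrt2\,K$. This accounts for the factor $2$ in Fact \ref{square}.
\item The Chevalley--Eilenberg differential satisfies $(d\xi)(x,y)=-\xi([x,y])$ for $\xi\in\fn^{*}$.
\item A three-form is written as $H=\frac16\sum H(x_a,x_b,x_c)\,\xi^{a}\wedge\xi^{b}\wedge\xi^{c}$.
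\item Inner products of weights, for $\fg$ as well as for $\fg_0$, are induced by the Killing form of $\fg$.
\item If $\dim\fp$ is odd, then $S$ is either of the two irreducible ungraded Clifford modules, and the Dirac cohomology is ungraded.
\end{enumerate}

\end{document}
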